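\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage{thm-restate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ol}{\overline}
\newcommand{\Sat}{\mathrm{Sat}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Code}{\mathrm{Code}}
\newcommand{\ext}[1]{\langle #1\rangle}
\setenumerate[1]{label={(\arabic*)}}

\begin{document}

\title{The Definability of Modal Graph Theory Is a Large Cardinal Axiom}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In modal model theory, the formula $\Diamond\varphi$ holds in a structure if $\varphi$ holds in some extension of it. Hamkins and Wo{\l}oszyn asked whether ZFC can define the satisfaction relation of this language on the class of graphs. We prove that the relation is definable if and only if there are uncountable cardinals $\kappa_0<\kappa_1<\cdots$ such that each $\kappa_{n+1}$ is $\kappa_n$-strongly compact. Thus it is undefinable if $V=L$, and definable if there are infinitely many strongly compact cardinals.
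\end{abstract}

\section{Introduction}

Modal model theory, introduced by Hamkins and Wo{\l}oszyn \cite{HW24}, studies a structure together with all of the ways in which it could be enlarged. One fixes a first-order theory $T$ and adds an operator $\Diamond$ to first-order logic. The formula $\Diamond\varphi$ holds in a model of $T$ if $\varphi$ holds in some model of $T$ extending it. The central example is \textit{modal graph theory}, in which $T$ is the theory of graphs. This language is remarkably strong. It can say that a graph is connected, that it is countable, or that its size is $\aleph_1$, $\beth_\omega$, or the first $\beth$-fixed point.

There is a difficulty in the definition itself, because the clause for $\Diamond$ quantifies over a proper class. Each modal formula can be unwound into a formula of set theory, but the result becomes more complex as the operators are nested. Hamkins and Wo{\l}oszyn showed that if the language can also refer to the \textit{actual} world, then it interprets set-theoretic truth, so that no single formula of set theory defines its satisfaction relation. They asked whether ZFC can define the satisfaction relation of modal graph theory itself. To our knowledge this has remained open.

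Consider first $\Diamond\varphi$ where $\varphi$ is first-order. By compactness, a graph extends to a model of $\varphi$ exactly when each of its finite subgraphs does. So $\Diamond\varphi$ is equivalent to an infinite conjunction of universal formulas. Satisfaction of infinitary formulas is definable, since it refers only to the structure at hand. If we could continue in this way through all modal formulas, we would have the definition that we want.

Harrison-Trainor and Kretschmer \cite{HK22} carry out such a recursion for their notion of forcing with elementary extensions. They assign to each formula $\psi$ an infinitary formula $\mathrm{Force}_\psi$ defining the relation of weakly forcing $\psi$, and use compactness at each quantifier to remove the reference to extensions. (There is a related normal form in \cite{HW24} for formulas in which no $\Diamond$ lies within the scope of a quantifier.) Their recursion can always continue, because the formulas it produces are disjunctions of conjunctions of finitary formulas. For modal formulas this is no longer so. A quantifier in front of $\Diamond$ is applied to an infinitary formula, and the next $\Diamond$ requires a compactness theorem for the result. The output lies in a still larger language, and so on. We will show that this need for ever stronger compactness theorems is exactly the obstacle to definability.

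Let $\delta\leq\kappa$ be uncountable cardinals. Following Bagaria and Magidor \cite{BM14}, $\kappa$ is \textit{$\delta$-strongly compact} if every $\kappa$-complete filter extends to a $\delta$-complete ultrafilter. We call an uncountable limit cardinal $\lambda$ a \textit{compactness limit} if, for each uncountable $\delta<\lambda$, some $\kappa<\lambda$ is $\delta$-strongly compact. There is a compactness limit if and only if there is a sequence as in the abstract.

\begin{restatable}{theorem}{maintheorem}\label{theorem:main}
The following are equivalent.
\begin{enumerate}
\item The satisfaction relation of modal graph theory is definable in set theory, with parameters allowed.
\item There is a compactness limit.
\end{enumerate}
Moreover, suppose that $\lambda$ is the least compactness limit. Then no parameters are needed, every modal formula is equivalent to a formula of $\mc{L}_{\mu,\mu}$ for some $\mu<\lambda$, and $\lambda$ is the least cardinal such that every satisfiable modal sentence has a model of smaller size.
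\end{restatable}

\noindent Every limit of strongly compact cardinals is a compactness limit, and every compactness limit is a limit of measurable cardinals. So the answer to the question is no, but the definability of modal graph theory is consistent relative to large cardinals. When it fails, it fails in the strongest possible way.

\begin{restatable}{theorem}{truththeorem}\label{theorem:truth}
Suppose that there is no compactness limit. Then from any satisfaction class for modal graph theory one can define a truth predicate for the universe of sets.
\end{restatable}

The implication from (2) to (1) is the recursion of \cite{HK22}, run with strong compactness. Its basic step is known. In categorical form it is due to Makkai and Par\'e \cite{MP89}, with the hypothesis weakened by Brooke-Taylor and Rosick\'y \cite{BR17}; see also Poliakov and Saveliev \cite{PS26} on expressing satisfiability in extensions. Boney and Unger \cite{BU17} proved a converse for that step, using classes in large signatures.

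Most of our work goes into the implication from (1) to (2), where we have only one binary relation and finite formulas. One would like to simulate second-order quantifiers by adding new vertices, but the structure being discussed may grow when we do so. We therefore look for \textit{frozen} classes, which are modally definable and in which no member properly extends another. We show that each failure of compactness produces a larger frozen class. The argument combines two classical devices: reading off an ultrafilter from a new point, as in the Rabin--Keisler theorem \cite[Section 6.4]{CK90}, and detecting new ordinals with a stationary partition, as in Solovay \cite{Sol74} and in Woodin's proof of Kunen's inconsistency theorem \cite[Section 23]{Kan03}.

The same method decides the question for modal model theory as a whole.

\begin{restatable}{theorem}{signaturetheorem}\label{theorem:signatures}
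Let $\delta$ be an infinite cardinal. The following are equivalent.
\begin{enumerate}
\item Every first-order theory in a signature of size at most $\delta$ has a definable modal satisfaction relation.
\item There is a compactness limit greater than $\delta$.
\end{enumerate}
\end{restatable}

\noindent In particular, modal satisfaction is definable for all theories if and only if there is a $\delta$-strongly compact cardinal for every uncountable $\delta$. By \cite{BU17}, this is also equivalent to the tameness of all abstract elementary classes.

Hamkins and Wo{\l}oszyn also asked whether reference to the actual world can be eliminated. Here the answer does not depend on large cardinals.

\begin{restatable}{theorem}{actualitytheorem}\label{theorem:actuality}
There is a sentence of modal graph theory with actuality which is not equivalent to any sentence of modal graph theory.
\end{restatable}

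We do not know whether Theorem \ref{theorem:main} remains true with groups in place of graphs.

\section{Preliminaries}

\subsection{Modal Formulas and Satisfaction Classes}

Graphs are simple and undirected. We write $\sim$ for adjacency and $N(v)$ for the set of neighbours of $v$. The notation $A\subseteq B$ means that $A$ is a substructure of $B$, so subgraphs are induced.

The \textit{modal formulas} of a signature are built from the atomic formulas using $\neg$, $\wedge$, $\exists$, and $\Diamond$. We abbreviate $\neg\Diamond\neg$ by $\Box$. A \textit{satisfaction class} for a first-order theory $T$ is a class relation $A\models\varphi(\ol{a})$, between models of $T$, modal formulas, and tuples, with the following properties.
\begin{enumerate}
\item The usual clauses hold for atomic formulas, connectives, and quantifiers. The quantifiers range over $A$.
\item $A\models\Diamond\varphi(\ol{a})$ if and only if $B\models\varphi(\ol{a})$ for some model $B\supseteq A$ of $T$.
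\end{enumerate}
By induction on formulas, there is at most one such class, and it is invariant under isomorphism. To say that modal satisfaction is definable is to say that some definable class is a satisfaction class.

A \textit{truth predicate} is a class satisfying Tarski's clauses for all formulas of set theory with parameters from $V$. By Tarski's theorem, no truth predicate is definable, even with parameters.

We work in G\"odel--Bernays set theory with the axiom of choice for sets. Any model of ZFC, with its definable classes, is a model of this theory, so our results give theorem schemes of ZFC. For instance, for each formula $\Phi(x,p)$, ZFC proves that if $\{x:\Phi(x,p)\}$ is a satisfaction class for graphs, then there is a compactness limit.

\subsection{Infinitary Languages and Compact Cardinals}

For a regular cardinal $\mu$, the language $\mc{L}_{\mu,\mu}$ allows conjunctions of fewer than $\mu$ formulas and quantification over tuples of length less than $\mu$. Satisfaction for these languages is definable, uniformly in $\mu$. We use two standard facts \cite{Dic75}. First, {\L}o\'s's theorem holds for $\mc{L}_{\mu,\mu}$ and $\mu$-complete ultrafilters. Second, in a countable signature, every satisfiable sentence of $\mc{L}_{\mu,\mu}$ has a model of size at most $2^\mu$.

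A $\delta$-strongly compact cardinal remains so if we increase it or decrease $\delta$. We need the following form of Ketonen's theorem \cite{Ket72}.

\begin{theorem}[see Usuba \cite{Usu21}]\label{theorem:ketonen}
Let $\delta\leq\kappa$ be uncountable cardinals. Then $\kappa$ is $\delta$-strongly compact if and only if every regular cardinal $\theta\geq\kappa$ carries a uniform $\delta$-complete ultrafilter.
\end{theorem}

If $\kappa$ is $\delta$-strongly compact, then the completeness of such an ultrafilter on $\kappa^+$ is a measurable cardinal between $\delta$ and $\kappa^+$. It follows that a compactness limit is a limit of measurable cardinals, and hence a strong limit.

\section{Translating Modal Formulas into Infinitary Logic}

In this section we give the definition of satisfaction. The first lemma removes one reference to extensions, at the cost of passing to a larger language.

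\begin{lemma}\label{lemma:one-step}
Let $T$ be a first-order theory in a signature $\tau$. Let $\mu$ be regular and uncountable, and let $\kappa\geq|\tau|$ be regular and $\mu$-strongly compact. Put $\nu=(2^\kappa)^+$. For each $\psi(\ol{x})\in\mc{L}_{\mu,\mu}$ with $\ol{x}$ finite, there is a formula $\Ext_\psi(\ol{x})\in\mc{L}_{\nu,\nu}$ such that $A\models\Ext_\psi(\ol{a})$ if and only if $B\models\psi(\ol{a})$ for some model $B\supseteq A$ of $T$.
\end{lemma}

\begin{proof}
For $\gamma<\kappa$, let $\ol{y}_\gamma$ be a tuple of $\gamma$ new variables. Let $\Omega_\gamma$ be the set of complete finitary quantifier-free types $p(\ol{x},\ol{y}_\gamma)$ such that $T\cup p\cup\{\psi(\ol{x})\}$ has no model. Then $|\Omega_\gamma|\leq 2^\kappa$. Let
\[ \Ext_\psi(\ol{x})=\bigwedge_{\gamma<\kappa}\ \bigwedge_{p\in\Omega_\gamma}\neg\exists\ol{y}_\gamma\bigwedge p(\ol{x},\ol{y}_\gamma). \]
If $A$ extends to a model of $T$ satisfying $\psi(\ol{a})$, then clearly $A\models\Ext_\psi(\ol{a})$.

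Suppose conversely that $A\models\Ext_\psi(\ol{a})$. Let $Z$ be the set of subsets of $A$ of size less than $\kappa$ which contain $\ol{a}$. For each $s\in Z$, there are a model $B_s$ of $T$ and a map $f_s\colon s\to B_s$, preserving quantifier-free formulas, such that $B_s\models\psi(f_s(\ol{a}))$. As $\kappa$ is regular, the sets $\{s\in Z:b\in s\}$, for $b\in A$, generate a $\kappa$-complete filter. Extend it to a $\mu$-complete ultrafilter $U$. Then $b\mapsto[f_s(b)]_U$ embeds $A$ into $\prod_U B_s$. By {\L}o\'s's theorem, this ultraproduct is a model of $T$ in which $\psi$ holds of the image of $\ol{a}$.
\end{proof}

Below a compactness limit, there is always room to apply the lemma again.

\begin{proposition}\label{prop:translation}
Let $\lambda$ be a compactness limit, and let $T$ be a first-order theory in a signature $\tau$ with $|\tau|<\lambda$. Then $T$ has a satisfaction class, definable from $T$ and $\tau$. Each modal formula is equivalent in models of $T$ to a formula of $\mc{L}_{\mu,\mu}$ for some $\mu<\lambda$.
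\end{proposition}

\begin{proof}
We assign to each modal formula $\varphi$ a formula $\varphi^\circ$ lying in some $\mc{L}_{\mu,\mu}$ with $\mu<\lambda$. The assignment fixes atomic formulas and commutes with $\neg$, $\wedge$, and $\exists$. Given $\varphi^\circ$, let $\mu$ be the least uncountable regular cardinal with $\varphi^\circ\in\mc{L}_{\mu,\mu}$, and let $\kappa\geq|\tau|$ be the least regular $\mu$-strongly compact cardinal. Put
\[ (\Diamond\varphi)^\circ=\Ext_{\varphi^\circ}. \]
We have $\kappa<\lambda$, and so $(2^\kappa)^+<\lambda$ because $\lambda$ is a strong limit.

This is a recursion on a set of formulas, in which each value is a set obtained from earlier values by a definable operation. So ZFC proves that it defines a function. By Lemma \ref{lemma:one-step}, the relation $A\models\varphi^\circ(\ol{a})$ is a satisfaction class for $T$.
\end{proof}

\section{Freezing Structures}\label{section:freezing}

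Throughout this section, we assume that we are given a satisfaction class $\Sat$ for graphs. Every class that we consider will be definable from $\Sat$. Our aim is to obtain either a truth predicate or a compactness limit.

\subsection{Coding Structures in Graphs}

It will be convenient to work with arbitrary finite relational signatures, and to be able to add new relations when passing to an extension. We allow empty structures, and we represent functions by their graphs. The idea of using vertices as names for relations comes from \cite{HW24}.

Say that vertices $p_1,\dots,p_k$ \textit{record} a tuple $x_1,\dots,x_k$ if there are vertices $e_1\sim\cdots\sim e_k$ with $e_i\sim p_i$ and $e_i\sim x_i$ for all $i$. Let $\tau$ be a finite relational signature. A \textit{$\tau$-code} in a graph $G$ is a tuple $\ol{p}$ of vertices, called \textit{tags}. It consists of a vertex $d$ and, for each $k$-ary $R\in\tau$, two $k$-tuples $\ol{p}^{\,+}_R$ and $\ol{p}^{\,-}_R$, subject to the following conditions.
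\begin{enumerate}
\item The tags are distinct and pairwise non-adjacent, and their neighbourhoods are pairwise disjoint.
\item For each $k$-ary $R$, every $k$-tuple from $N(d)$ is recorded by exactly one of $\ol{p}^{\,+}_R$ and $\ol{p}^{\,-}_R$.
\end{enumerate}
These conditions are expressed by a first-order formula $\Code(\ol{p})$. The coded structure $G[\ol{p}]$ has universe $N(d)$, and $R$ holds of the tuples recorded by $\ol{p}^{\,+}_R$.

\begin{lemma}\label{lemma:coding}
Let $\ol{p}$ be a $\tau$-code in $G$.
\begin{enumerate}
\item If $\ol{p}$ is also a code in $H\supseteq G$, then $G[\ol{p}]\subseteq H[\ol{p}]$.
\item Let $B$ be a structure in a finite relational signature $\tau'\supseteq\tau$ whose $\tau$-reduct extends $G[\ol{p}]$, with the new elements lying outside $G$. Then there are $H\supseteq G$ and a $\tau'$-code $\ol{p}\,\ol{q}$ in $H$ such that $H[\ol{p}\,\ol{q}]=B$.
\end{enumerate}
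\end{lemma}

\begin{proof}
A tuple recorded in $G$ is still recorded in $H$, which gives (1).

For (2), add new tags $\ol{q}$, and add the new elements of $B$, each joined to $d$. Then consider each $R\in\tau'$ and each tuple $\ol{x}$ from $B$ such that either $R\notin\tau$ or $\ol{x}$ contains a new element. Add a fresh path $e_1\sim\cdots\sim e_k$, joining $e_i$ to $x_i$ and to the $i$th tag of $\ol{p}^{\,+}_R$ or $\ol{p}^{\,-}_R$, according to whether $R(\ol{x})$ holds in $B$. The first condition on codes is clear.

An old neighbour of a tag other than $d$ is neither a tag nor a member of $N(d)$, so it gains no new neighbours. Thus a path which records a tuple from $B$ is either entirely old, in which case the tuple was already recorded in $G$, or is one of the fresh paths, in which case it records only the intended tuple.
\end{proof}

Starting from a single vertex $d$, we see that every structure has a code, up to isomorphism.

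We now define the \textit{extension formulas} of each finite relational signature $\tau$. They are built from the atomic formulas using $\neg$, $\wedge$, $\exists$, and one further rule. If $\sigma$ is a finite set of new relation symbols and $\varphi$ is an extension formula of $\tau\cup\sigma$, then $\ext{\sigma}\varphi$ is an extension formula of $\tau$. The next lemma gives its meaning.

\begin{lemma}\label{lemma:extension-formulas}
There is a satisfaction relation for extension formulas, definable from $\Sat$, which obeys the usual first-order clauses and the following one: $A\models\ext{\sigma}\varphi(\ol{a})$ if and only if $B\models\varphi(\ol{a})$ for some $(\tau\cup\sigma)$-structure $B$ whose $\tau$-reduct extends $A$. Moreover, for each $\varphi$ there is a modal formula $\varphi^*$ such that, for all codes $\ol{p}$,
\[ G[\ol{p}]\models\varphi(\ol{a})\iff G\models\varphi^*(\ol{p},\ol{a}). \]
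\end{lemma}

\begin{proof}
Translate $R(\ol{x})$ as ``$\ol{p}^{\,+}_R$ records $\ol{x}$'', keep equality and the connectives, restrict the quantifiers to $N(d)$, and let
\[ (\ext{\sigma}\varphi)^*=\Diamond\exists\ol{q}\,\bigl(\Code(\ol{p}\,\ol{q})\wedge\varphi^*\bigr). \]
We claim, by induction on $\varphi$, that the truth of $\varphi^*(\ol{p},\ol{a})$ in $G$ depends only on the isomorphism type of $(G[\ol{p}],\ol{a})$. We take this as the definition of satisfaction, and verify the clauses at the same time. Only the case of $\ext{\sigma}\varphi$ needs comment. By Lemma \ref{lemma:coding}, the structures $H[\ol{p}\,\ol{q}]$ with $H\supseteq G$ are, up to isomorphism over $G[\ol{p}]$, exactly the structures $B$ in the statement. So both assertions follow from the induction hypothesis.
\end{proof}

We will often need to discuss several structures at once. Let $A$ be a structure whose signature contains $\tau$, or a renamed copy of $\tau$. A \textit{part} of $A$ is either its $\tau$-reduct, or the $\tau$-structure induced on a set $\{x:P(x)\}$ or $\{x:P(i,x)\}$. Here $P$ is a symbol outside $\tau$ and $i$ is a parameter.

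\begin{lemma}\label{lemma:parts}
For each extension formula $\varphi$ of $\tau$, there is an extension formula which says that a given part satisfies $\varphi$.
\end{lemma}

\begin{proof}
Rename the bound relation symbols of $\varphi$ to avoid clashes, and restrict all of its first-order quantifiers to the part. Every extension of $A$ induces an extension of the part. Conversely, every extension of the part, with any additional relations on it, is induced by an extension of $A$. To see this, add the new points, put them into the part, interpret the symbols on the part as prescribed, and make all remaining new atomic statements false. The lemma follows by induction on $\varphi$.
\end{proof}

When the name of a class defined by an extension sentence appears inside a formula, it will mean that the appropriate reduct belongs to that class.

\subsection{Frozen Classes}

We say that a class of structures is \textit{frozen} if it is defined by an extension sentence and no member is a proper substructure of another. Quantification over frozen classes is quantification over their defining sentences. The first example adapts the definition of connectedness in \cite{HW24}.

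\begin{example}\label{example:omega}
The class of copies of $(\omega,\{0\},S)$, where $S$ is the successor relation, is frozen.
\end{example}

\begin{proof}
Write $Z$ for the unary symbol. Say that $Z$ is a singleton, that $S$ is an injective function whose range omits that element, and that
\[ \forall x\,\neg\ext{X}\bigl(Z\subseteq X\ \wedge\ X\text{ is closed under }S\ \wedge\ x\notin X\bigr). \]
If $x$ is reached from zero in finitely many steps, then it belongs to every such $X$ in every extension. If not, then the set of points that can be reached is such an $X$ in the structure itself. So this sentence defines the class. Every embedding between two of its members is onto.
\end{proof}

On frozen structures, the operator $\ext{R}$ can be used as a second-order quantifier.

\begin{lemma}\label{lemma:second-order}
Specify finitely many parts, and a frozen class for each. For every second-order formula $\chi$, there is an extension formula which, whenever the parts lie in their classes, says that $\chi$ holds in the substructure on the union of the parts.
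\end{lemma}

\begin{proof}
By Lemma \ref{lemma:parts}, there is a formula $\pi$ saying that the parts lie in their classes. Restrict the first-order quantifiers of $\chi$ to the union, and replace each second-order quantifier $\exists R\,(\cdots)$ by $\ext{R}(\pi\wedge\cdots)$. In an extension satisfying $\pi$, the parts have not grown. So their union and the relations already defined on it are unchanged, while $R$ can be any relation on the union.
\end{proof}

The next lemma will let us discard unintended models of a sentence. Recall that a $\Pi^1_1$ sentence has the form $\forall\ol{R}\,\chi$ with $\chi$ first-order.

\begin{lemma}\label{lemma:pi11}
Let $\mc{K}$ be defined by an extension sentence and $\mc{S}$ by a $\Pi^1_1$ sentence. If no member of $\mc{K}\cap\mc{S}$ has a proper extension in $\mc{K}$, then $\mc{K}\cap\mc{S}$ is frozen.
\end{lemma}

\begin{proof}
Let $\mc{S}$ be defined by $\forall\ol{R}\,\chi$, and consider the sentence $\mc{K}\wedge\neg\ext{\ol{R}}(\mc{K}\wedge\neg\chi)$. A member of $\mc{K}\cap\mc{S}$ satisfies it, as its only extension in $\mc{K}$ is itself. A member of $\mc{K}\setminus\mc{S}$ does not, as it has an expansion satisfying $\neg\chi$.
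\end{proof}

There are now two cases, according to whether the members of a frozen class are bounded in size. If they are not, we can quantify over all sets.

\begin{lemma}\label{lemma:unbounded}
If some frozen class has arbitrarily large members, then there is a truth predicate definable from $\Sat$.
\end{lemma}

\begin{proof}
Let $\mc{K}$ be such a class. A \textit{presentation} is a member of $\mc{K}$ expanded by a subset $X$, a well-founded extensional relation $\varepsilon$ on $X$, and a singleton $\{r\}\subseteq X$. It presents the image of $r$ under the Mostowski collapse. Every set has a presentation. By Lemma \ref{lemma:second-order}, the class of presentations is defined by an extension sentence, and so it is frozen.

For $i\geq1$, let $\sigma_i$ consist of a unary symbol $U_i$ and a new copy of the signature of presentations. Let $\pi_k$ say that the parts on $U_1,\dots,U_k$ are presentations. To each formula $\varphi(v_1,\dots,v_k)$ of set theory we assign a sentence $\varphi^\#$ in the signature $\sigma_1\cup\dots\cup\sigma_k$.

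The sets presented by two presentations are equal if and only if some isomorphism between downward closed subsets of their relations matches the distinguished points. Membership has a similar description. So Lemma \ref{lemma:second-order} provides correct translations of the atomic formulas. The assignment commutes with the connectives. After renaming bound variables, we put
\[ (\exists v_{k+1}\,\varphi)^\#=\ext{\sigma_{k+1}}\bigl(\pi_{k+1}\wedge\varphi^\#\bigr). \]

Suppose that $A\models\pi_k$ presents the sets $a_1,\dots,a_k$. Any extension satisfying $\pi_{k+1}$ has the same first $k$ presentations, because they are frozen. Also, for every set $b$, we can obtain such an extension presenting $a_1,\dots,a_k,b$ by adding a disjoint presentation of $b$. By induction on $\varphi$, the truth of $\varphi^\#$ in $A$ therefore depends only on $a_1,\dots,a_k$, and the resulting relation obeys Tarski's clauses.
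\end{proof}

If the members are bounded in size, we can collect them into a single frozen structure.

\begin{lemma}\label{lemma:bounded}
Let $\mc{K}$ be a nonempty frozen class of infinite structures whose cardinalities have supremum $\delta$. Then there is a nonempty frozen class all of whose members have cardinality $\delta$.
\end{lemma}

\begin{proof}
Add a unary symbol $J$ and a binary symbol $P$ to the signature of $\mc{K}$. Call a structure a \textit{list} if the parts $\{x:P(i,x)\}$, for $i\in J$, belong to $\mc{K}$ and have pairwise distinct cardinalities. By Lemmas \ref{lemma:parts} and \ref{lemma:second-order}, being a list is expressed by an extension sentence. Call a list \textit{complete} if the cardinality of every member of $\mc{K}$ occurs in it.

Suppose that a list $B$ extends a complete list $A$. The old parts have not grown, and a new index would repeat a cardinality. So $B$ has the same indices and the same parts as $A$.

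It follows that a list $A$ is incomplete if and only if it has an extension which is a list, and which has an additional part, in new symbols, that belongs to $\mc{K}$ and differs in cardinality from every listed part. Indeed, if $A$ is complete then there is no such extension by the previous paragraph. If it is incomplete, we can add a disjoint member of $\mc{K}$ of a missing cardinality. By Lemma \ref{lemma:second-order}, completeness is thus expressed by an extension sentence.

Now take the class of complete lists in which every element either lies in $J$ or lies in a listed part. This class is nonempty and frozen. Since $|J|\leq\delta$, its members have cardinality $\delta$.
\end{proof}

\subsection{Freezing When Compactness Fails}

We come to the main construction. Suppose that we have frozen a set of size $\delta$, and that $\theta>\delta$ is regular and carries no uniform $\delta^+$-complete ultrafilter. We will build a structure on $\theta$ such that a new point at the end would give such an ultrafilter. To deal with new points in the middle, we use each point of $\theta$ as the colour of a stationary set. A new point would be a colour whose set is not stationary, and an extension formula can detect this.

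\begin{proposition}\label{prop:step}
Let $\mc{D}$ be a nonempty frozen class whose members all have the same infinite cardinality $\delta$. Then there is a frozen class of infinite structures which has a member of size at least $\theta$ whenever $\theta>\delta$ is regular and carries no uniform $\delta^+$-complete ultrafilter.
\end{proposition}

\begin{proof}
Let $\mc{W}$ be the class of structures whose universe is partitioned into sets $D$, $L$, and $F$, with the following properties.
\begin{enumerate}[label=(W\arabic*)]
\item The part on $D$ belongs to $\mc{D}$.
\item $L$ is nonempty and is linearly ordered by $<$, with no last element.
\item There is a function $F\times L\to D$, written $(f,x)\mapsto f(x)$. Distinct elements of $F$ give distinct functions $L\to D$.
\item There is a relation $I\subseteq F\times D\times F\times D\times L$ such that $I(f,d,g,e,y)$ holds if and only if, for all $x>y$, $f(x)=d$ implies $g(x)=e$.
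\item There are a set $E\subseteq L$ of limit points and a function $\ell\colon E\times D\to L$. For each $x\in E$, the range of $\ell(x,\cdot)$ is a cofinal subset of $\{y:y<x\}$.
\item There is a function $c\colon E\to L$, which we call the colouring.
\end{enumerate}
Here a limit point is one that has predecessors but no greatest predecessor. All but (W1) are first-order, so $\mc{W}$ is defined by an extension sentence. If $A\subseteq B$ are both in $\mc{W}$, then $D^A=D^B$ by (W1), and the functions of $B$ extend those of $A$. Hence, by (W5),
\begin{equation}\label{eq:continuity}
\text{if $x\in E^A$ and $y<x$ in $L^B$, then $y\leq\beta<x$ for some $\beta\in L^A$.}
\end{equation}

Say that $C\subseteq L$ \textit{accumulates} at $x\in E$ if for every $y<x$ there is $z\in C$ with $y<z<x$. Say that $C$ is an \textit{$E$-club} if it is unbounded in $L$ and contains every point of $E$ at which it accumulates. This is a first-order condition. Let $\mc{K}$ be the class of members of $\mc{W}$ satisfying
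\[ \forall\xi\in L\ \neg\ext{C}\bigl(\mc{W}\ \wedge\ C\text{ is an $E$-club}\ \wedge\ \forall x\in C\cap E\ \,c(x)\neq\xi\bigr). \]

The intended structures are the members of $\mc{W}$ which also satisfy the following conditions.
\begin{enumerate}[label=(S\arabic*)]
\item $L$ is well-ordered, and no function from $D$ or from a proper initial segment of $L$ is unbounded in $L$.
\item Every function $L\to D$ is given by an element of $F$.
\item If $x$ is a limit point, and some function on $D$ has as its range a cofinal subset of $\{y:y<x\}$, then $x\in E$.
\item For every $\xi\in L$, the set $c^{-1}(\xi)$ meets every closed unbounded subset of $L$.
\item There is no function $u\colon F\to D$ such that $I(f,u(f),g,e,y)$ always implies $u(g)=e$.
\end{enumerate}
Each of these is $\Pi^1_1$. Let $\mc{S}$ be the class that they define. If $A\in\mc{W}\cap\mc{S}$, then by (S1) we may identify $L^A$ with a regular cardinal $\theta>\delta$. Fix such an $A$ for the first three claims.

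\medskip
\noindent\textit{Claim 1. If $A\subseteq B\in\mc{W}$, then $L^A$ is unbounded in $L^B$.}

Suppose that $b\in L^B$ lies above all of $L^A$. For $f\in F^A$, let $u(f)=f(b)$, which belongs to $D^B=D^A$. If $I(f,u(f),g,e,y)$ holds in $A$, then it holds in $B$. Since $b>y$, (W4) in $B$ gives $g(b)=e$. This contradicts (S5).

\medskip
\noindent\textit{Claim 2. $A\in\mc{K}$.}

Let $\xi<\theta$, let $A\subseteq B\in\mc{W}$, and let $C$ be an $E$-club of $B$. By Claim 1, for each $\beta<\theta$ there is $h(\beta)<\theta$ such that some point of $C$ lies strictly between $\beta$ and $h(\beta)$. The ordinals closed under $h$ form a closed unbounded subset of $\theta$. By (S4), one of them, say $\alpha$, lies in $E^A$ and has colour $\xi$. By \eqref{eq:continuity}, $C$ accumulates at $\alpha$ in $B$. So $\alpha\in C$, as required.

\medskip
\noindent\textit{Claim 3. If $A\subseteq B\in\mc{K}$, then $B=A$.}

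We first show that $L^A$ is an $E$-club of $B$. It is unbounded by Claim 1. Suppose that it accumulates at $x\in E^B$, and let $\alpha$ be the least element of $L^A$ with $\alpha\geq x$. The elements of $L^A$ below $\alpha$ are exactly those below $x$, so $\alpha$ is a limit ordinal. For each $d\in D$, choose $h(d)\in L^A$ with $\ell(x,d)<h(d)<x$. Then $h$ is cofinal in $\alpha$, so $\alpha\in E^A$ by (S3). If $x<\alpha$, then \eqref{eq:continuity} would give $\beta\in L^A$ with $x\leq\beta<\alpha$, contrary to the choice of $\alpha$. Thus $x=\alpha\in L^A$.

Every point of $L^A\cap E^B$ has its colour in $L^A$. If there were some $\xi\in L^B\setminus L^A$, then $B$ itself, expanded by $C=L^A$, would show that $B\notin\mc{K}$. So $L^B=L^A$. Now (S2) and (W3) give $F^B=F^A$, and hence $B=A$.

\medskip
By Claim 2, $\mc{W}\cap\mc{S}=\mc{K}\cap\mc{S}$. By Claim 3 and Lemma \ref{lemma:pi11}, this class is frozen. It remains to find members of it.

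\medskip
\noindent\textit{Claim 4. If $\theta>\delta$ is regular and carries no uniform $\delta^+$-complete ultrafilter, then some member of $\mc{W}\cap\mc{S}$ has $L=\theta$.}

Take a member $D$ of $\mc{D}$, and let $F$ be the set of all functions $\theta\to D$. Let $E$ be the set of limit ordinals below $\theta$ of cofinality at most $\delta$, and choose $\ell$ as in (W5). The set $E$ is stationary. By Solovay's splitting theorem \cite[Theorem 8.10]{Jec03}, it can be partitioned into $\theta$ stationary sets, and we let these be the fibres of $c$. Define $I$ by (W4). Every condition other than (S5) is clear.

Suppose that $u$ is a counterexample to (S5). For $f\in F$ and $y<\theta$, let
\[ X_{f,y}=\{x>y:f(x)=u(f)\}. \]
The assumption on $u$ says that if $g$ takes only the value $e$ on $X_{f,y}$, then $u(g)=e$. No $X_{f,y}$ is empty, since otherwise $u(g)$ would be equal to every element of $D$. Given $f,g\in F$, let $k$ be the composition of $(f,g)$ with an injection $D\times D\to D$. Then $f$ and $g$ are constant on $X_{k,y}$, so their values there are $u(f)$ and $u(g)$. Thus $X_{k,y}\subseteq X_{f,y}\cap X_{g,y}$.

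It follows that the sets $X_{f,y}$ generate a proper filter $U$, which contains every final segment of $\theta$. Each partition of $\theta$ into at most $\delta$ pieces is given by some $f\in F$, and so has a piece in $U$. Therefore $U$ is a $\delta^+$-complete ultrafilter. It is uniform because $\theta$ is regular. This contradicts the choice of $\theta$.
\end{proof}

We can now put these results together. Let $\Theta$ be the collection of infinite cardinals $\delta$ such that some nonempty frozen class has only members of size $\delta$. There are countably many extension sentences, so $\Theta$ is a set.

\begin{proposition}\label{prop:dichotomy}
Either there is a truth predicate definable from $\Sat$, or $\sup\Theta$ is a compactness limit.
\end{proposition}

\begin{proof}
By Lemma \ref{lemma:unbounded}, we may assume that the members of each frozen class are bounded in size. By Example \ref{example:omega}, $\omega\in\Theta$.

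Let $\delta\in\Theta$, and consider the class given by Proposition \ref{prop:step}. A successor cardinal is not measurable, so this class has a member of size at least $\delta^+$. Let $\eta>\delta$ be the supremum of the sizes of its members. By Lemma \ref{lemma:bounded}, $\eta\in\Theta$. Every regular $\theta>\eta$ carries a uniform $\delta^+$-complete ultrafilter, since otherwise the class would have a member of size at least $\theta$. By Theorem \ref{theorem:ketonen}, $\eta^+$ is $\delta^+$-strongly compact.

Thus $\Theta$ has no greatest element, and $\sup\Theta$ is an uncountable limit cardinal. For each $\delta\in\Theta$ there is a $\delta^+$-strongly compact cardinal below $\sup\Theta$, so it is a compactness limit.
\end{proof}

\section{Applications}

\subsection{The Main Theorem}

We begin with the case in which there are too few large cardinals.

\truththeorem*

\begin{proof}
The second alternative of Proposition \ref{prop:dichotomy} is impossible, so the first holds.
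\end{proof}

\maintheorem*

\begin{proof}
If (1) holds and (2) fails, then Theorem \ref{theorem:truth} gives a definable truth predicate, contradicting Tarski's theorem. Proposition \ref{prop:translation} shows that (2) implies (1), with a definition that uses no parameters.

Let $\lambda$ be the least compactness limit. By Proposition \ref{prop:translation}, each modal formula is equivalent to a formula of $\mc{L}_{\mu,\mu}$ for some regular $\mu<\lambda$. If it is a satisfiable sentence, it therefore has a model of size at most $2^\mu<\lambda$.

Finally, let $\lambda'<\lambda$. Since $\Sat$ is definable, the second alternative of Proposition \ref{prop:dichotomy} holds, and so $\sup\Theta\geq\lambda$. Choose $\delta\in\Theta$ with $\delta\geq\lambda'$, and let $\varphi$ define a nonempty frozen class whose members have size $\delta$. The modal sentence $\exists\ol{p}\,(\Code(\ol{p})\wedge\varphi^*(\ol{p}))$ is satisfiable, and has no model of size less than $\lambda'$.
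\end{proof}

\subsection{Larger Signatures}

With $\delta$ constant symbols available, we can begin the freezing process at $\delta$ instead of at $\omega$. We use the theorem of Vop\v{e}nka, Pultr, and Hedrl\'in \cite{VPH65} that every set carries a binary relation whose only endomorphism is the identity.

\signaturetheorem*

\begin{proof}
Proposition \ref{prop:translation} shows that (2) implies (1).

Assume (1), and fix a binary relation $\rho$ on $\delta$ whose only endomorphism is the identity. Consider the signature with binary symbols $\sim$, $Q$, and $\rho$, a ternary symbol $M$, and constants $c_\alpha$ for $\alpha<\delta$. Let $T$ say that $\sim$ is a graph, that $\alpha\mapsto c_\alpha$ is an embedding of $(\delta,\rho)$, and that $\forall y\,\neg Q(c_\alpha,y)$ for each $\alpha$. Let $\Sat$ be a definable satisfaction class for $T$. The modal formula $\Box\forall y\,\neg Q(x,y)$ defines the set of constants in every model of $T$, since we can give any other element a new $Q$-successor.

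We code structures in models of $T$ using $\sim$, exactly as before. Lemma \ref{lemma:coding} still holds, where the new vertices satisfy no instances of $Q$, $\rho$, or $M$. We enlarge the language of extension formulas by new atomic formulas. For each quantifier-free first-order formula $\pi(x,\ol{z})$ and binary symbol $R$, there is one which says that the relation $R$ on $X=\{x:\pi(x,\ol{z})\}$ is isomorphic to $(\delta,\rho)$.

We must translate these into modal formulas. Let $\mathrm{Emb}(q)$ say that $\ol{p}$ is a code and that $M(q,\cdot,\cdot)$ restricts on $X$ to an embedding of $(X,R)$ into the constants with the relation $\rho$. Put
\[ \chi(x,y)=\Diamond\exists q\,\bigl(\mathrm{Emb}(q)\wedge M(q,x,y)\bigr). \]
For $x\in X$, $\chi(x,y)$ holds if and only if some embedding of $(X,R)$ into the constants sends $x$ to $y$. In one direction, restrict the embedding found in the extension. In the other, add one isolated vertex $q$ to name the embedding.

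Now consider the statement that each constant is the unique solution $y$ of $\chi(x,y)$ for some $x\in X$. If $(X,R)\cong(\delta,\rho)$, then the isomorphism is the only embedding, and the statement holds. Conversely, if the statement holds, then there is an embedding and it is onto. So this statement is the required translation.

Lemma \ref{lemma:extension-formulas} therefore holds for the enlarged language. So does Lemma \ref{lemma:parts}, since we can restrict a new atomic formula to a part by adding a conjunct to $\pi$. The remainder of Section \ref{section:freezing} uses graphs only through these two lemmas, so Proposition \ref{prop:dichotomy} holds as well. The class of copies of $(\delta,\rho)$ is now frozen, and hence $\delta\in\Theta$. By Tarski's theorem, $\sup\Theta$ is a compactness limit. The proof of Proposition \ref{prop:dichotomy} shows that it is greater than $\delta$.
\end{proof}

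\subsection{Actuality}

The language with actuality has an additional unary predicate, which holds of the vertices of the graph at which the evaluation of the sentence began. This language can express every monadic second-order property of graphs. One replaces a quantifier $\forall Z$ by $\Box\forall v$, takes $Z$ to be the set of actual neighbours of $v$, and restricts the first-order quantifiers to actual vertices.

\actualitytheorem*

\begin{proof}
For a linear order $X$, let $G_X$ be the bipartite graph on $X\times\{0,1\}$ in which $(x,0)\sim(y,1)$ if and only if $x\leq y$. Take $X=\mathbb{R}$ and $Y=\mathbb{R}\setminus\{0\}$.

The finite partial order isomorphisms from $X$ to $Y$ form a back-and-forth system. Each of them extends to an embedding of $X$ into $Y$, and its inverse extends to an embedding of $Y$ into $X$, because every nonempty open interval of either order contains a copy of $\mathbb{R}$. We claim that the induced partial isomorphisms between $G_X$ and $G_Y$ preserve all modal formulas. Argue by induction, using the back-and-forth property for the quantifiers. If such a map sends $\ol{a}$ to $\ol{b}$, then $(G_X,\ol{a})$ and $(G_Y,\ol{b})$ embed into each other. So they have the same extensions up to isomorphism, and agree on every formula $\Diamond\varphi$. Thus $G_X$ and $G_Y$ satisfy the same modal sentences.

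Now consider the following monadic second-order sentence: whenever a nonempty set of vertices has a common neighbour, the set of all of its common neighbours is $N(v)$ for some vertex $v$. It holds in $G_X$ because $\mathbb{R}$ is Dedekind complete. It fails in $G_Y$, as witnessed by $\{(x,0):x<0\}$. Its translation using actuality is the required sentence.
\end{proof}

\end{document}
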